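\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
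\newcommand{\cS}{\mathcal{S}}
\newcommand{\Jone}{\mathcal{J}_1(\mathcal{H})}
\newcommand{\D}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title[Long-range scattering for Lindbladians]{Long-range scattering theory for $N$-body Lindblad master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove asymptotic completeness for Lindblad master equations describing $N$ particles that interact with each other and with a target through long-range potentials and long-range jump operators. The jump operators are non-degenerate functions of the relative positions, of size $|x|^{-\nu}$ with $-1/2<\nu\le 1/2$. The potentials are of order $|x|^{-\mu}$ with $\mu>2(1+2\nu)/3$. The number of particles, the dimension and the coupling strengths are arbitrary. We first show that all clusters dissociate and that the associated stochastic Schr\"odinger equation has a modified wave operator which is almost surely unitary. We then determine what information survives under the master equation. If the jump operators separate velocities, it is purely classical: the trace distance between two solutions converges to the $L^1$ distance between their asymptotic velocity distributions.
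\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

When quantum particles are scattered by a target with dynamical degrees of freedom, their reduced state obeys, in the Markov approximation, a Lindblad master equation. Scattering theory should describe all solutions of this equation at large times. In particular, it should tell us which features of the initial state can still be measured far from the target. Falconi, Faupin, Fr\"ohlich and Schubnel \cite{FFFS}, building on work of Davies \cite{Da80}, answered these questions for one particle and a dissipative interaction that is weak and of short range. In that case an escaping particle is asymptotically free.

In this paper we treat long-range interactions, for any number of particles and without a smallness condition. For Hamiltonian systems, the passage from short to long range requires a correction of the phase of the free evolution. For Lindblad equations no unitary correction suffices, because a long-range coupling to the environment eventually destroys the coherence between different velocities. We show that this is the only loss of information at large distances, and we identify the algebra of observables that survives.

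We now define the models, introduce a notion of asymptotic completeness that allows for such a loss, and state the results.

\subsection{$N$-body Lindblad operators}

Let $X$ be a Euclidean space of dimension $n$, let $\cH=L^2(X)$ and $p=-i\nabla$. We write $\Jone$ for the trace-class operators, $\|\cdot\|_1$ for the trace norm, $\cS$ for the Schwartz space and $\ev{x}=(1+|x|^2)^{1/2}$. We are given a finite, non-empty family $\{X^b\}_{b\in\cP}$ of non-zero subspaces of $X$. The components of $x$ and $p$ in $X^b$ are denoted by $x^b$ and $p^b$.

The main example is a system of $N$ distinguishable particles in $\R^d$ and a target at $x_0=0$. Then $X=\R^{dN}$ with the mass metric, $b=(i,j)$ with $0\le i<j\le N$, and $x^b$ is identified with a multiple of $x_i-x_j$. We therefore call the elements of $\cP$ \emph{pairs}. The set
\[
Y:=\{y\in X:\ y^b\neq0\text{ for all }b\in\cP\}
\]
consists of the velocities for which all pairs separate. It is open and has full measure.

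Each pair carries a potential $V_b:X^b\to\R$ and a function $c_b:X^b\to\R^{J_b}$, with $J_b<\infty$. We set
\[
V(x):=\sum_{b\in\cP}V_b(x^b),\qquad H:=\tfrac12p^2+V,\qquad c(x):=\big(c_b(x^b)\big)_{b\in\cP}\in\R^J,\quad J=\sum_bJ_b .
\]
The jump operators $C_1,\dots,C_J$ are the operators of multiplication by the components of $c$. With the sign conventions of \cite{FFFS}, the Lindblad operator \cite{Li} is
\begin{equation}\label{eq:L}
\cL=[H,\,\cdot\,]-\frac i2\sum_{j=1}^J\{C_j^2,\,\cdot\,\}+i\sum_{j=1}^JC_j\,(\cdot)\,C_j .
\end{equation}

Let $B$ be the standard Brownian motion in $\R^J$, realized on Wiener space $\Sigma$. The Stratonovich equation
\begin{equation}\label{eq:SSE}
i\,d\psi_t=H\psi_t\,dt+\sum_{j=1}^JC_j\psi_t\circ dB^j_t
\end{equation}
has, under Assumption \ref{A1} below, a random unitary propagator $U(t)$ with $U(0)=1$. The quantum dynamical semigroup associated with \eqref{eq:L} is
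\begin{equation}\label{eq:semigroup}
e^{-it\cL}\rho=\E\big[U(t)\rho\,U(t)^*\big],\qquad \rho\in\Jone,\quad t\ge0 .
\end{equation}
For bounded $C_j$ this is the usual semigroup \cite{Da76}. For unbounded $C_j$ we take \eqref{eq:semigroup} as the definition. These standard facts are recalled in Appendix \ref{app:dyn}.

\subsection{Wave operators and asymptotic completeness}\label{sec:def}

For $t>0$, define the unitary operator
\[
(U_0(t)u)(x):=t^{-n/2}e^{i|x|^2/2t}\,u(x/t).
\]
Up to a constant phase, $e^{-itp^2/2}\psi$ is asymptotic to $U_0(t)\hat\psi$ as $t\to\infty$. Thus the argument $y$ of $u$ is a velocity, and the outgoing wave operator $\Omega^-$ of \cite{FFFS} exists if and only if $U_0(t)^*(e^{-it\cL}\rho)U_0(t)$ converges in trace norm for every $\rho$.

We shall ask for convergence only on a von Neumann algebra $\cM\subset\mathcal B(\cH)$. Let $\cM_*$ be its predual. The \emph{wave operator relative to $\cM$} is the map $\Omega:\Jone\to\cM_*$ given by
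\begin{equation}\label{eq:Omega}
(\Omega\rho)(Q):=\lim_{t\to\infty}\tr\big(Q\,U_0(t)^*(e^{-it\cL}\rho)\,U_0(t)\big),\qquad Q\in\cM,
\end{equation}
provided that the limit exists uniformly for $\|Q\|\le1$. We call $\Omega$ \emph{asymptotically complete} if the following two conditions hold.
\begin{enumerate}
\item[(AC1)] $\lim_{t\to\infty}\|e^{-it\cL}\rho\|_1=\|\Omega\rho\|_{\cM_*}$ for all $\rho\in\Jone$.
\item[(AC2)] The images of the density matrices are norm dense in the normal states of $\cM$.
\end{enumerate}
Applied to a difference of two density matrices, (AC1) says that no measurement at a late time distinguishes them better than the observables in $\cM$ do. Condition (AC2) says that every state on $\cM$ can be prepared to arbitrary accuracy. Together, they identify $\cM_*$ with the Banach space obtained from $\Jone$ and the seminorm $\lim_t\|e^{-it\cL}\rho\|_1$.

\subsection{Statement of the main results}

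We make the following hypotheses.

\begin{assumption}\label{A1}
There are exponents
\begin{equation}\label{eq:exponents}
-\tfrac12<\nu\le\tfrac12,\qquad \mu>\tfrac23(1+2\nu),
\end{equation}
such that $V_b$ and $c_b$ are smooth and satisfy, for all $b\in\cP$ and all multi-indices $\alpha$,
\[
|\partial^\alpha V_b(z)|\le \rC_\alpha\ev{z}^{-\mu-|\alpha|},\qquad |\partial^\alpha c_b(z)|\le \rC_\alpha\ev{z}^{-\nu-|\alpha|},\qquad z\in X^b .
\]
\end{assumption}

\begin{assumption}\label{A2}
For every $b\in\cP$, $\nabla c_b\ne0$ almost everywhere, and
\[
\liminf_{|z|\to\infty}|z|^\nu\,|z\cdot\nabla c_b(z)|>0 .
\]
\end{assumption}

The first result concerns equation \eqref{eq:SSE}. Fix $\kappa\in(0,\nu+\frac12)$ with $1/\kappa\notin\mathbb N$, and let $k_0\ge0$ be the integer with $(k_0+1)\kappa<1<(k_0+2)\kappa$. For $t\ge1$ and $y\in Y$, define the random phases
\begin{equation}\label{eq:phases}
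\begin{split}
\Phi_0(t,y)&:=\int_1^tV(sy)\,ds+\int_1^tc(sy)\cdot dB_s,\\
\Phi_{k+1}(t,y)&:=\Phi_0(t,y)+\int_1^t\frac{|\nabla_y\Phi_k(s,y)|^2}{2s^2}\,ds,\qquad\qquad \Phi:=\Phi_{k_0}.
\end{split}
\end{equation}
If $\nu>0$ one may take $\kappa>1/2$, so that $\Phi=\Phi_0$.

\begin{theorem}\label{thm:path}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Then, almost surely, the limit
\begin{equation}\label{eq:W}
W:=\slim_{t\to\infty}\,e^{i\Phi(t)}\,U_0(t)^*\,U(t)
\end{equation}
exists on $\cH$ and is unitary. Moreover, $\sup_{t\ge0}\E\|p\,U(t)\psi\|_\cH^2\le\rC\|\psi\|_{H^1}^2$ for all $\psi\in\cS$.
\end{theorem}

Thus there is a single scattering channel, in which all pairs separate linearly in time, however many bound states $H$ and its subsystems may have.

The surviving algebra depends on which velocities the environment can tell apart. We allow it to be blind to a group of symmetries.

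\begin{assumption}\label{A3}
There is a closed subgroup $\cG$ of the orthogonal group of $X$, possibly trivial, which leaves $Y$, $V$ and $c$ invariant, and such that
\[
\liminf_{t\to\infty}\,t^\nu\,|c(ty)-c(ty')|>0
\]
whenever $y,y'\in Y$ lie on different orbits of $\cG$.
\end{assumption}

Let $\mathcal Z$ be the algebra of multiplications by bounded $\cG$-invariant Borel functions, and let $\cM:=\mathcal Z'$ be its commutant. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Then the wave operator $\Omega$ relative to $\cM$ exists and is asymptotically complete. It satisfies
\[
(\Omega\rho)(Q)=\E\tr(QW\rho W^*),\qquad \Omega\,e^{-it\cL}=\Omega .
\]
Moreover, $e^{-it\cL}\rho\to0$ in operator norm as $t\to\infty$, for every $\rho\in\Jone$.
\end{theorem}

If $\cG$ is trivial, then $\cM=L^\infty(X)$ and $\cM_*=L^1(X)$. The theorem takes the following form.

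\begin{corollary}\label{cor:classical}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold with $\cG=\{1\}$. For every density matrix $\rho$, the probability density of $x/t$ in the state $e^{-it\cL}\rho$ converges in $L^1(X)$ to a density $\pi_\rho$. For any two density matrices,
\begin{equation}\label{eq:TV}
\lim_{t\to\infty}\big\|e^{-it\cL}\rho-e^{-it\cL}\rho'\big\|_1=\int_X|\pi_\rho(y)-\pi_{\rho'}(y)|\,dy .
\end{equation}
The densities $\pi_\rho$ are $L^1$-dense in the set of all probability densities. The bounded conserved observables of the master equation are exactly the operators $\E[W^*FW]$ with $F\in L^\infty(X)$.
\end{corollary}

\begin{remark}
$\quad$
\begin{enumerate}
\item By the last assertion of Theorem \ref{thm:main}, there is no density matrix $\rho$ and no family of unitaries $U_1(t)$ for which $U_1(t)^*(e^{-it\cL}\rho)U_1(t)$ converges in trace norm. Hence neither $\Omega^-$ nor any unitary modification of it exists.
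\item Every $\mu>0$ is allowed, for $\nu$ close enough to $-1/2$. If $\nu<0$ the functions $c_b$ grow, but the random forces $\nabla c_b$ still decay. If $\mu>2/3$, which includes Coulomb decay, one may take jump operators that are bounded and decay. Examples are given in Section \ref{sec:examples}.
\item Both endpoints of the range of $\nu$ mark a change of behavior. For $\nu>1/2$ the identity \eqref{eq:TV} fails, and for $\nu=-1/2$ the energy bound fails; see Proposition \ref{prop:sharp}.
\item We do not know whether the condition on $\mu$ is optimal. We do not treat singular potentials, internal degrees of freedom, or pairs that carry a potential but no noise.
\end{enumerate}
\end{remark}

\subsection{Physical context}

Equation \eqref{eq:SSE} describes pair interactions whose strengths fluctuate rapidly. The following heuristic computations explain \eqref{eq:exponents}. They are not used in the proofs.

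The coherence between wave packets with velocities $y$ and $y'$ is damped by the factor $\exp(-\frac12\int|c(ty)-c(ty')|^2dt)$. This integral diverges for $\nu\le1/2$. The variance of the momentum transferred to an escaping packet is $\int|\nabla c(ty)|^2dt$, which converges for $\nu>-1/2$. Between these two thresholds the environment measures the velocity perfectly, without preventing it from converging. This is a Markovian counterpart of the superselection of the velocity of a charged particle by its soft radiation \cite{KF,Fr}.

Next, consider a slow pair at distance $R$, with relative speed $v$. During the time $R/v$ it gains an energy of order $(R/v)R^{-2-2\nu}$. This is comparable to $v^2$ when $v\approx R^{-a}$, where
\begin{equation}\label{eq:a}
a:=\tfrac13(1+2\nu)\in\big(0,\tfrac23\big].
\end{equation}
The condition $\mu>2a$ says that this speed exceeds the escape speed $R^{-\mu/2}$ at large distances.

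\subsection{Comparison with the literature and organization of the paper}

The scattering theory of quantum dynamical semigroups goes back to \cite{Da80,Al,AF}. In \cite{FFFS}, the wave operators are constructed for Kato-smooth jump operators under an explicit bound on the smoothness constant. Faupin and Fr\"ohlich \cite{FF} replace this bound by spectral hypotheses on the associated dissipative Hamiltonian, notably the absence of spectral singularities. Completeness for one particle in a short-range Markovian potential is due to Pillet \cite{Pi}. For small, localized white noise see \cite{FX}. To our knowledge, completeness has not been proven before for long-range jump operators, even for one particle.

For time-independent $N$-body Hamiltonians, completeness was proven by Sigal and Soffer \cite{SS} for short-range potentials, and by Derezi\'nski \cite{De} for $\mu>\sqrt3-1$, following Enss \cite{En} for three particles. Yafaev \cite{Ya96} showed that slowly decaying potentials can create additional channels. The exponent $\sqrt3-1$ plays no role in Theorem \ref{thm:path}. For time-dependent pair interactions, the lack of a bound on the kinetic energy is a further obstacle; see Skibsted \cite{Sk}.

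Kupsch \cite{Ku} derived continuous superselection rules from infrared divergences in solvable models in which the superselected observable is conserved. In our models the momentum is not conserved, and we also prove that nothing else is lost or retained. Conditions (AC1) and (AC2) are close in spirit to Arveson's asymptotic lift \cite{Ar}.

Several of our tools are classical. The phases \eqref{eq:phases} are stochastic versions of Dollard's phase \cite{Do} and its iterates, written in the position representation of \cite{Ya80,DG2}. The convex function of Lemma \ref{lem:Y} is due to Yafaev \cite{Ya93}, and the observable in the proof of Lemma \ref{lem:compare} comes from Graf's method \cite{Gr,DG}. The main new steps are a local decay estimate obtained from decoherence (Lemma \ref{lem:decoh}), a logarithmic propagation observable that excludes slowly separating clusters (Section \ref{sec:diss}), and the identification of $\cM$ by shifts of the noise (Lemma \ref{lem:tail}).

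Section \ref{sec:prop} contains the propagation estimates. In Section \ref{sec:diss} we show that clusters dissociate. Theorem \ref{thm:path} is proven in Section \ref{sec:path} and Theorem \ref{thm:main} in Section \ref{sec:Lindblad}. Section \ref{sec:examples} contains examples. Two appendices review known constructions.

\section{Propagation estimates}\label{sec:prop}

Assumptions \ref{A1} and \ref{A2} are in force in Sections \ref{sec:prop}--\ref{sec:Lindblad}. We write $\lesssim$ for an inequality up to a constant, $\asymp$ for a two-sided one, and $\re Q=\frac12(Q+Q^*)$. Note that $2+2\nu=1+3a$. Decreasing $\mu$ if necessary, we assume that
\begin{equation}\label{eq:mu}
2a<\mu\le\min(3a,1+a).
\end{equation}
In particular $\mu<2$, and
\[
|\nabla V_b|+|\nabla c_b|^2\lesssim m_b:=\ev{x^b}^{-1-\mu}.
\]

\subsection{Truncated systems}

We need estimates for systems in which some pairs are known to be far apart. Fix $\theta\in C^\infty(\R;[0,1])$ with $\theta=0$ on $(-\infty,\frac12]$ and $\theta=1$ on $[1,\infty)$. Given $\cC\subset\cP$ and $v>0$, the \emph{truncated system} is obtained from \eqref{eq:SSE} by multiplying $V_b$ and $c_b$ by $\theta(|x^b|/(vt))$ for all $b\notin\cC$. The original system is the case $\cC=\cP$.

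We continue to write $V$, $c$, $H$ and $C_j$ for the coefficients of the truncated system. The parts $V^{\rm ex}$ and $c^{\rm ex}$ coming from $b\notin\cC$ satisfy
\begin{equation}\label{eq:ex}
|\partial_x^\alpha V^{\rm ex}|\lesssim t^{-\mu-|\alpha|},\qquad|\partial_x^\alpha c^{\rm ex}|\lesssim t^{-\nu-|\alpha|},\qquad|\alpha|\ge1,\quad t\ge1 .
\end{equation}

A solution $(\psi_t)_{t\ge T}$, with $T\ge1$, is called \emph{regular} if $\psi_T$ is a function of $(B_s)_{s\le T}$ with values in $\cS$, whose seminorms have moments of all orders. An example for $\cC=\cP$ is $U(t)\psi$ with $\psi\in\cS$. For random vectors, $\|\cdot\|$ denotes the norm of $L^2(\Sigma;\cH)$, and $\ev{Q}_t:=\E\langle\psi_t,Q\psi_t\rangle$. Regular solutions satisfy
\begin{equation}\label{eq:Dynkin}
\frac d{dt}\ev{Q}_t=\ev{\D Q}_t,\qquad \D Q:=\partial_tQ+i[H,Q]-\frac12\sum_j[C_j,[C_j,Q]],
\end{equation}
where commutators are understood as forms on $\cS$; see Appendix \ref{app:dyn}. The double commutator vanishes on first-order differential operators. For real $g$ and $z\in X$ one finds
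\begin{align}
\D\re(\nabla g\cdot p)&=p\cdot(\nabla^2g)\,p-\tfrac14\Delta^2g-\nabla g\cdot\nabla V,\label{eq:D1}\\
\D e^{iz\cdot p}&=\Big(iV(x)-iV(x+z)-\tfrac12|c(x+z)-c(x)|^2\Big)e^{iz\cdot p}.\label{eq:D2}
\end{align}
In this section, constants may depend on $\cC$ and $v$, but not on $T$ or on the solution.

We use the following lemma twice, in momentum space and in position space. Its proof is recalled in Appendix \ref{app:Y}.

\begin{lemma}[Yafaev]\label{lem:Y}
Let $X'$ be a subspace of $X$ containing $X^b$ for all $b\in\cC$, and let $\varepsilon>0$. There are a smooth convex function $r$ on $X'$ and $\varepsilon_0>0$ with the following properties.
\begin{enumerate}
\item $r(x)\ge\max(1,|x|)$.
\item For $|x|>2$, $r$ is homogeneous of degree one and $\big|\nabla r-x/|x|\big|\le\varepsilon$.
\item If $b\in\cC$ and $|x^b|\le\varepsilon_0\ev{x}$, then $(\nabla r(x))^b=0$.
\end{enumerate}
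\end{lemma}

\subsection{Local decay and boundedness of the energy}

\begin{proposition}\label{prop:energy}
For every regular solution, all $b\in\cC$, $R\ge1$ and $t\ge T$, the quantities
\[
\ev{p^2}_t,\qquad\int_T^\infty\ev{m_b}_s\,ds,\qquad\int_T^\infty\|m_b^{1/2}p^b\psi_s\|^2ds,\qquad\frac1R\int_T^\infty\|\one_{|x^b|\le R}\,p^b\psi_s\|^2ds
\]
are bounded by $\rC\ev{1+p^2}_T$.
\end{proposition}

To prove this we normalize $\|\psi_T\|=1$ and fix $T'>T$. In this subsection, time integrals are over $[T,T']$ and constants are independent of $T'$. We set
\[
\cE:=\sup_{T\le t\le T'}\ev{1+p^2}_t,\qquad\cN:=\sum_{b\in\cC}\int\ev{m_b}_t\,dt .
\]
Both numbers are finite. The first lemma is an estimate of Morawetz type.

\begin{lemma}\label{lem:Mor}
For $b\in\cC$ and $R\ge1$,
\[
\int\|\one_{|x^b|\le R}\,p^b\psi_t\|^2dt\lesssim R\,(\cE+\cN),\qquad\int\|m_b^{1/2}p^b\psi_t\|^2dt\lesssim\cE+\cN .
\]
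\end{lemma}

\begin{proof}
The function $g=(R^2+|x^b|^2)^{1/2}$ is convex, $|\nabla g|\le1$ and $|\Delta^2g|\lesssim m_b$. Where $|x^b|\le R$, its Hessian is at least $2^{-3/2}R^{-1}$ on $X^b$. Moreover $|\nabla V|\lesssim\sum_{b'\in\cC}m_{b'}+t^{-1-\mu}$. Integrating \eqref{eq:D1} gives the first bound. The second follows by summing over dyadic $R$.
\end{proof}

Lemma \ref{lem:Mor} gives little information on slow pairs. We now use the fact that decoherence over a distance $R^a$ prevents a relative momentum from staying much smaller than $R^{-a}$.

\begin{lemma}\label{lem:decoh}
We have $\cN\lesssim\cE$.
\end{lemma}

\begin{proof}
For $b\in\cC$ and large $R$, let
\[
\chi=\chi_{b,R}:=\Big(1-\theta\Big(\frac{|x^b|}{4R}\Big)\Big)\prod_{b'\in\cC}\theta\Big(\frac{|x^{b'}|}R\Big).
\]
Let $z$ run through $R^a$ times an orthonormal basis of $X^b$, and set
\[
Q:=\sum_z\chi\,e^{iz\cdot p}\chi,\qquad\Gamma_z(x):=\frac12\sum_{b'\in\cC}\big|c_{b'}(x^{b'}+z^{b'})-c_{b'}(x^{b'})\big|^2 .
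\]
On $\supp\chi$ we have $|x^b|\le4R$ and $|x^{b'}|\ge R/2$ for all $b'\in\cC$, while $|z|=o(R)$. Taylor's formula and Assumption \ref{A2} give, on this set,
\[
\Gamma_z\lesssim R^{2a-2-2\nu}=R^{-1-a},\qquad\sum_z\Gamma_z\ge2\delta R^{-1-a},
\]
for some $\delta>0$. If $t\ge R^{1+a}$, the remaining terms of the prefactor in \eqref{eq:D2} are
\[
O\big(R^{a-1-\mu}+R^{2a}t^{-1-3a}\big)=o(R^{-1-a})
\]
on $\supp\chi$, because $\mu>2a$. Finally, $\|(e^{iz\cdot p}-1)\chi\psi_t\|\le R^a\|p^b\chi\psi_t\|$. Therefore, for large $R$ and $t\ge R^{1+a}$,
\begin{equation}\label{eq:decoh1}
\delta R^{-1-a}\|\chi\psi_t\|^2\le-\frac d{dt}\re\ev{Q}_t+\rC R^{-1}\|\chi\psi_t\|\,k(t),
\end{equation}
where $k(t):=\|p^b\chi\psi_t\|+R\,\|[p^2,\chi]\psi_t\|$.

The gradient of $\chi$ is a sum of vectors in the spaces $X^{b'}$, each of size $O(1/R)$ and supported in $|x^{b'}|\le4R$. Using also $\mu<2$, we obtain
\[
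k(t)^2\lesssim\sum_{b'\in\cC}\Big(\|\one_{|x^{b'}|\le4R}\,p^{b'}\psi_t\|^2+R\,\ev{m_{b'}}_t\Big).
\]
We integrate \eqref{eq:decoh1}, using that $\|Q\|\le n$, and we bound $\|\chi\psi_t\|$ by $1$ for $t\le R^{1+a}$. By Lemma \ref{lem:Mor},
\begin{equation}\label{eq:decoh2}
\int\|\chi_{b,R}\psi_t\|^2dt\lesssim R^{1+a}+R^{2a}\int k(t)^2dt\lesssim R^{1+2a}(\cE+\cN).
\end{equation}
If $\min_{b'\in\cC}|x^{b'}|$ lies in $[R,2R]$ and is attained at $b$, then $\chi_{b,R}(x)=1$. We multiply \eqref{eq:decoh2} by $R^{-1-\mu}$ and sum over $R=2^lR_0$, $l\ge0$. For large $R_0$ this gives
\begin{equation}\label{eq:decoh3}
\cN\lesssim R_0^{2a-\mu}(\cE+\cN)+\sum_{b\in\cC}\int\ev{\one_{|x^b|\le R_0}}_t\,dt .
\end{equation}

The last term is controlled by the heating. We have
\[
\D\Big(\tfrac12p^2+\sum_{b\in\cC}V_b\Big)=\tfrac12|\nabla c|^2-\re(\nabla V^{\rm ex}\cdot p),
\]
and hence $\int\ev{|\nabla c_b|^2}_t\,dt\lesssim\cE$ for $b\in\cC$. Since $\nabla c_b\ne0$ almost everywhere, Rellich's compactness theorem implies that, for every $\varepsilon>0$,
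\[
\int_{|z|\le R_0}|u|^2dz\le\varepsilon\int_{|z|\le R_0}|\nabla u|^2dz+\rC_{\varepsilon,R_0}\int_{|z|\le R_0}|\nabla c_b|^2|u|^2dz,\qquad u\in H^1(X^b).
\]
Inserting this in \eqref{eq:decoh3} and using Lemma \ref{lem:Mor}, we find
\[
\cN\le\rC\big(R_0^{2a-\mu}+\varepsilon R_0\big)(\cE+\cN)+\rC_{\varepsilon,R_0}\,\cE .
\]
It remains to choose $R_0$ large and then $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
By the two lemmas, it suffices to show that $\cE\lesssim\ev{1+p^2}_T$. We replace the kinetic energy by a function that is insensitive to slow collisions. Let $r$ be given by Lemma \ref{lem:Y} with $X'=X$. For $K\ge1$, set $\Lambda_K(\xi):=K^2r(\xi/K)^2$. Then
\[
|\xi|^2\le\Lambda_K(\xi),\qquad|\partial^\alpha\Lambda_K(\xi)|\lesssim(K+|\xi|)^{2-|\alpha|}.
\]

Fix $b\in\cC$ and write $\xi=\xi^b+\xi_b$. The operators $V_b$ and $c_b$ commute with $p-p^b$, so $\xi_b$ can be treated as a parameter. By Lemma \ref{lem:Y}(3), the function $\xi^b\mapsto\Lambda_K(\xi)-\Lambda_K(\xi_b)$ vanishes unless $|\xi^b|\gtrsim K+|\xi|$. Hence
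\begin{equation}\label{eq:symbol}
\big|\partial_{\xi^b}^\alpha\big(\Lambda_K(\xi)-\Lambda_K(\xi_b)\big)\big|\lesssim K^{-1}\ev{\xi^b}^{3-|\alpha|},
\end{equation}
uniformly in $K$ and $\xi_b$.

Let $S^{k,l}$ be the class of symbols on $X^b$ with $|\partial_x^\beta\partial_\xi^\alpha s|\lesssim\ev{\xi}^{k-|\alpha|}\ev{x}^{l-|\beta|}$. Orders add under composition, commutators gain one order in each index, and symbols in $S^{0,0}$ define bounded operators, with uniform bounds on bounded sets of symbols \cite[Sections 18.5 and 18.6]{Ho}. By \eqref{eq:symbol}, the symbol of $K[V_b,\Lambda_K(p)]$ is bounded in $S^{2,-1-\mu}$. If $C_j$ is a component of $c_b$, the symbol of $K[C_j,[C_j,\Lambda_K(p)]]$ is bounded in $S^{1,-1-3a}\subset S^{2,-1-\mu}$. So the contribution of the pair $b$ to $\ev{\D\Lambda_K(p)}_t$ is at most
\[
\rC K^{-1}\big(\|m_b^{1/2}p^b\psi_t\|^2+\ev{m_b}_t\big).
\]

Next, write $V^{\rm ex}(x)-V^{\rm ex}(x')$ and $c^{\rm ex}(x)-c^{\rm ex}(x')$ as $x-x'$ times an average of the gradient. In the kernels of the commutators with $\Lambda_K(p)$, each factor $x-x'$ becomes a derivative of $\Lambda_K$. By \eqref{eq:ex}, these commutators are pseudodifferential operators of order at most one, with norm $O_K(t^{-1-\mu})$ from $H^1$ to $L^2$. Integrating \eqref{eq:Dynkin} and applying Lemmas \ref{lem:Mor} and \ref{lem:decoh}, we conclude that
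\[
\cE\le\rC\big(K^2+\ev{p^2}_T\big)+\rC K^{-1}\cE+\rC_K\,\cE^{1/2}.
\]
The claim follows by fixing $K$ large.
\end{proof}

\subsection{The asymptotic velocity}

By the \emph{law} of $p$ at time $t$ we mean the measure $F\mapsto\ev{F(p)}_t$, and similarly for $x/t$.

\begin{proposition}\label{prop:velocity}
For a regular solution, let $e(t):=\|(p-x/t)\psi_t\|^2$. Then $e(t)\to0$ and
\begin{equation}\label{eq:e}
\sup_{t\ge T}e(t)+\int_T^\infty e(t)\,\frac{dt}t\lesssim\ev{1+p^2+|x|^2/T^2}_T .
\end{equation}
The laws of $p$ and of $x/t$ converge weakly to the same measure $\pi$, of total mass $\|\psi_T\|^2$.
\end{proposition}

\begin{proof}
We may assume that $\|\psi_T\|=1$. We have
\[
\D\,|p-x/t|^2=-\frac2t\,|p-x/t|^2-2\re\big(\nabla V\cdot(p-x/t)\big)+|\nabla c|^2 .
\]
Since $t^{-1}|x^b|\,m_b\le m_b+t^{-1-\mu}$, it follows that
\[
\Big|e'(t)+\frac2t\,e(t)\Big|\lesssim\sum_{b\in\cC}\big(\ev{m_b}_t+\|m_b^{1/2}p^b\psi_t\|^2\big)+t^{-1-\mu}\big(1+e(t)\big).
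\]
Proposition \ref{prop:energy} and Gronwall's lemma give \eqref{eq:e}. Then $e'$ is integrable, so $e$ has a limit, which must be zero.

For fixed $z$, \eqref{eq:D2} and $m_b(x+z)\asymp m_b(x)$ give $|\ev{\D e^{iz\cdot p}}_t|\lesssim\sum_{b\in\cC}\ev{m_b}_t+t^{-1-\mu}$. Hence $\ev{e^{iz\cdot p}}_t$ converges. Since $\ev{p^2}_t$ is bounded, the law of $p$ converges weakly. The Weyl relations give
\[
\|(e^{iz\cdot p}-e^{iz\cdot x/t})\psi_t\|\le|z|\,e(t)^{1/2}+|z|^2/t,
\]
so the law of $x/t$ has the same limit.
\end{proof}

The next lemma relates the original system to a truncated one.

\begin{lemma}\label{lem:compare}
Let $\psi_t=U(t)\psi$ with $\psi\in\cS$. Let $f\in C_c^\infty(X;[0,1])$ be supported in $\{y:|y^b|>v\text{ for all }b\notin\cC\}$. Let $\psi^T_t$ be the solution of the truncated system, driven by the same Brownian motion, with $\psi_T^T=f(x/T)\psi_T$. Then
\[
\lim_{T\to\infty}\ \sup_{t\ge T}\,\|\psi^T_t-f(x/t)\psi_t\|=0 .
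\]
\end{lemma}

\begin{proof}
Set $Q_t:=f(x/t)+\re\big(\nabla f(x/t)\cdot(p-x/t)\big)$. This is a first-order differential operator, and the two systems coincide near its support. By \eqref{eq:mixed},
\[
\frac d{dt}\,\E\langle\psi_t^T,Q_t\psi_t\rangle=\E\langle\psi^T_t,(\D Q_t)\psi_t\rangle,
\]
where
\[
\D Q_t=\frac1t\Big(p-\frac xt\Big)\cdot\nabla^2f\Big(\frac xt\Big)\Big(p-\frac xt\Big)-\frac1{4t^3}\,\Delta^2f\Big(\frac xt\Big)-\nabla f\Big(\frac xt\Big)\cdot\nabla V .
\]
For a solution $\varphi$ of either system, put
\[
n_\varphi(t):=t^{-1}\|(p-x/t)\varphi_t\|^2+\sum_{b\in\cC}\|m_b^{1/2}\varphi_t\|^2+t^{-1-\mu}\|\varphi_t\|^2 .
\]
The derivative above is $O(n_{\psi^T}^{1/2}n_\psi^{1/2})$. The norms of $p\psi^T_T$ and $x\psi^T_T/T$ are bounded uniformly in $T$. By Propositions \ref{prop:energy} and \ref{prop:velocity}, $\int_T^\infty n_{\psi^T}\,dt$ is therefore bounded in $T$, while $\int_T^\infty n_\psi\,dt\to0$. In addition $\|(Q_t-f(x/t))\psi_t\|\to0$. Hence
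\[
\E\langle\psi^T_t,f(x/t)\psi_t\rangle=\|f(x/T)\psi_T\|^2+o(1)
\]
as $T\to\infty$, uniformly in $t\ge T$. Since $\|\psi_t^T\|=\|f(x/T)\psi_T\|$ and $\|f(x/t)\psi_t\|^2\to\int f^2d\pi$, the lemma follows by expanding the square.
\end{proof}

\section{Dissociation of clusters}\label{sec:diss}

The purpose of this section is to prove the following result.

\begin{theorem}\label{thm:diss}
Let $\psi\in\cS$, and let $\pi$ be the asymptotic velocity law of $U(t)\psi$. Then $\pi(X\setminus Y)=0$.
\end{theorem}

We deduce it from a statement about truncated systems. Let $X^\cC:=\sum_{b\in\cC}X^b$, and denote the components in this space by $x^\cC$ and $P:=p^\cC$.

\begin{proposition}\label{prop:diss}
Let $\cC\ne\emptyset$. For every regular solution of the truncated system, $\pi(\{\xi:\xi^\cC=0\})=0$.
\end{proposition}

We fix such a solution, with $\|\psi_T\|=1$. Constants may now depend on it. They do not depend on $t$, nor on the two parameters $R\ge2$ and $L\ge2$ introduced below.

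\subsection{The conjugate operator}

Let $r=r(x^\cC)$ be given by Lemma \ref{lem:Y}, with $X'=X^\cC$ and a small $\varepsilon$. Define
\[
\phi:=(r^{-3a}+R^{-3a})^{-1/3},\qquad Z:=\phi\,\nabla r,\qquad A:=\re(Z\cdot P),\qquad A_L:=A/L,
\]
and the positive weights $q$ and $w$ by
\[
q:=\phi/r\le1,\qquad w^2:=\phi^{-2}\,\frac{d\phi}{dr}=a\,\phi^2r^{-1-3a}.
\]
We have $\phi\asymp\min(r,R)^a$. Thus, for $r\le R$, $A$ is the expansion speed of the cluster in units of the speed $r^{-a}$ produced by the noise. We will show that a regularization of $\log A-\log\phi$, the logarithm of the expansion speed, is almost increasing in expectation.

Each derivative of $\phi$, $Z$ or $w$ gains a factor $r^{-1}$ over the bounds $\phi$, $\phi$ and $w$, respectively. By convexity of $r$,
\begin{equation}\label{eq:Z}
\nabla Z=w^2\,Z\otimes Z+\phi\,\nabla^2r\ \ge\ w^2\,Z\otimes Z .
\end{equation}
Since $\nabla\log\phi=w^2Z$, we also have
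\begin{equation}\label{eq:logphi}
\D\log\phi=wAw .
\end{equation}

Let $b\in\cC$. By Lemma \ref{lem:Y}(3), $Z\cdot\nabla V_b$ and $Z\cdot\nabla c_b$ vanish unless $|x^b|\asymp r$. Therefore
\begin{equation}\label{eq:adapted}
|Z\cdot\nabla V_b|\lesssim\phi\,r^{-1-\mu},\qquad|Z\cdot\nabla c_b|\lesssim w,\qquad|(Z\cdot\nabla)^2c_b|\lesssim wq .
\end{equation}
Define $\sigma$ by $\sum_{b\in\cC}|Z\cdot\nabla c_b|^2=\sigma w^2$. This bounded function does not depend on $R$. If $\varepsilon$ is small enough, then
\begin{equation}\label{eq:sigma}
\sigma\ge\sigma_0>0\quad\text{for large }r .
\end{equation}
Indeed, for the pair $b\in\cC$ with the largest $|x^b|$ we have $|x^b|\asymp|x^\cC|$, with constants independent of $\varepsilon$. Assumption \ref{A2} then gives
\[
|\nabla r\cdot\nabla c_b|\ge|x^\cC|^{-1}|x^b\cdot\nabla c_b|-\varepsilon|\nabla c_b|\gtrsim r^{-1-\nu}.
\]
We also note that, by \eqref{eq:mu},
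\begin{equation}\label{eq:small}
w^2q+q^3r^{-2}+\phi\,r^{-3}\lesssim\phi\,r^{-1-\mu}.
\end{equation}

Let $\varphi_s$ be the flow of $Z$. The operator $A$ generates the unitary group $e^{isA}u=(\det D\varphi_s)^{1/2}\,u\circ\varphi_s$, which preserves $\cS$. For $|s|\le2$ we have $r\circ\varphi_s\asymp r$, $\phi\circ\varphi_s\asymp\phi$, $|D\varphi_s|\lesssim1$ and $|D^2\varphi_s|\lesssim r^{-1}$. Hence, for any weight $m=\phi^kr^l$ with $k,l\in\R$,
\begin{equation}\label{eq:weights}
\|m\,e^{isA}u\|\lesssim\|mu\|,\qquad\|mP\,e^{isA}u\|\lesssim\|mPu\|+\|mr^{-1}u\|,\qquad|s|\le2 .
\end{equation}

\subsection{A differential inequality}

We normalize the Fourier transform by $g(\lambda)=\int\hat g(s)e^{is\lambda}ds$. A real function $\eta$ is called \emph{admissible} if $\supp\hat\eta\subset[-1,1]$ and $|\eta^{(k)}(\lambda)|\lesssim\ev{\lambda}^{-1/2-k}$ for all $k$. We set
\[
h(\lambda):=\int_0^\lambda\eta^2,\qquad G(\lambda):=\lambda\,\eta(\lambda).
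\]
The functions $\eta$, $G'$ and $h^{(k)}$, $k\ge1$, are symbols of negative order. Their Fourier transforms are therefore integrable, and they are supported in $[-2,2]$. For $g\in\{h,h'',G\}$ we have $g(\lambda)=g(0)+\int\widehat{g'}(s)(e^{is\lambda}-1)(is)^{-1}ds$, and thus
\begin{equation}\label{eq:comm}
[Q,g(A_L)]=\int\widehat{g'}(s)\int_0^1e^{i\tau sA_L}\,[Q,A_L]\,e^{i(1-\tau)sA_L}\,d\tau\,ds
\end{equation}
as forms on $\cS$.

\begin{lemma}\label{lem:diff}
If $\eta$ is admissible, then
\[
\frac d{dt}\ev{h(A_L)}_t\ge(L-1)\,\|G(A_L)w\psi_t\|^2+\frac1{2L^2}\re\E\big\langle\sigma w\psi_t,h''(A_L)w\psi_t\big\rangle-\rC\,\mathcal R(t),
\]
where $\mathcal R(t):=L^{-3}\|q^{3/2}P\psi_t\|^2+\ev{\phi\,r^{-1-\mu}}_t+t^{-1-a}$.
\end{lemma}

\begin{proof}
We consider the three terms of $\D h(A_L)$ in turn.

\emph{Kinetic term.} Only the part $P^2/2$ of $p^2/2$ contributes. Let
\[
M:=i[P^2/2,A_L]=L^{-1}\big(P\cdot(\nabla Z)P-\tfrac14\Delta\dv Z\big),\qquad M(s):=e^{isA_L}Me^{-isA_L}.
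\]
By \eqref{eq:comm} and $\widehat{h'}=\hat\eta*\hat\eta$, the difference $i[P^2/2,h(A_L)]-\eta(A_L)M\eta(A_L)$ equals
\[
\iint\hat\eta(s)\hat\eta(s')\Big(\int_0^1M\big(\tau(s+s')\big)d\tau-\tfrac12M(s)-\tfrac12M(s')\Big)e^{i(s+s')A_L}\,ds\,ds' .
\]
The bracket vanishes when $M(\cdot)$ is replaced by an affine function. By Taylor's formula, it is an integral of $M''(\cdot)$ over $[-2,2]$ against a bounded kernel. Now $L^3M''(0)$ is a triple commutator of $P^2/2$ with $A$. It has the form $\sum_{|\alpha|\le2}k_\alpha P^\alpha$ with $|\partial^\beta k_\alpha|\lesssim q^3r^{|\alpha|-2-|\beta|}$. By \eqref{eq:weights} and \eqref{eq:small}, the expectation of the difference is bounded by
\[
\rC L^{-3}\big(\|q^{3/2}P\psi_t\|^2+\|q^{3/2}r^{-1}\psi_t\|^2\big)\lesssim\mathcal R(t).
\]
By \eqref{eq:Z} and $|\Delta\dv Z|\lesssim\phi\,r^{-3}$,
\[
\ev{\eta(A_L)M\eta(A_L)}_t\ge L^{-1}\|w\,Z\cdot P\,\eta(A_L)\psi_t\|^2-\rC\,\mathcal R(t).
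\]
We have $Z\cdot P=A+\frac i2\dv Z$, with $|\dv Z|\lesssim q$, and $[w,A]=iZ\cdot\nabla w=O(wq)$. Applying \eqref{eq:comm} to $[w,G(A_L)]$, we get
\[
\|w\,Z\cdot P\,\eta(A_L)\psi_t-L\,G(A_L)w\psi_t\|\lesssim\|wq\psi_t\| .
\]
We now use $\|u+u'\|^2\ge(1-L^{-1})\|u\|^2-L\|u'\|^2$ and \eqref{eq:small}. The kinetic term is thus at least $(L-1)\|G(A_L)w\psi_t\|^2-\rC\,\mathcal R(t)$.

\emph{Potential term.} Propositions \ref{prop:energy} and \ref{prop:velocity} give $\ev{r^2}_t\lesssim t^2$. Hence $\ev{\phi}_t\lesssim t^a$ and $\ev{\phi^2}_t\lesssim t^{2a}$. By \eqref{eq:comm}, \eqref{eq:adapted}, \eqref{eq:ex} and \eqref{eq:weights},
\[
|\ev{[V,h(A_L)]}_t|\lesssim\ev{\phi\,r^{-1-\mu}}_t+t^{-1-\mu}\ev{\phi}_t\lesssim\mathcal R(t).
\]

\emph{Noise term.} Since $e^{isA}C_je^{-isA}=C_j\circ\varphi_s$, we have
\[
-\frac12\sum_j[C_j,[C_j,h(A_L)]]=-\frac12\int\frac{\widehat{h'}(s)}{is}\,|c\circ\varphi_{s/L}-c|^2\,e^{isA_L}\,ds .
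\]
By \eqref{eq:adapted} and \eqref{eq:ex}, for $|s|\le1$,
\[
|c\circ\varphi_s-c|^2=s^2\big(\sigma w^2+O(w^2q)+O(\phi^2t^{-1-3a})\big).
\]
The two error terms contribute $O(\mathcal R(t))$. The main term gives $\frac12L^{-2}\sigma w^2h''(A_L)$. By \eqref{eq:comm}, moving one factor $w$ to the right of $h''(A_L)$ costs $O(\ev{w^2q}_t)=O(\mathcal R(t))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:diss}}

Recall that $\phi$ and $w$ depend on $R$, and set
\[
\cI(R):=\int_T^\infty\ev{w^2}_t\,dt,\qquad\cF(R):=\int_T^\infty\ev{\phi\,r^{-1-\mu}}_t\,dt .
\]
Proposition \ref{prop:energy} gives $\cF(R)\lesssim R^a$. Since $|x^b|\le r$ and $|\xi^\cC|^2\lesssim\sum_{b\in\cC}|\xi^b|^2$, it also gives
\[
\int_T^\infty\|q^{3/2}P\psi_t\|^2dt\lesssim\sum_{l\ge1}\min(2^l,R)^{3a}\,2^{-2l}\lesssim\log R .
\]
Here we used that $3a\le2$. Thus
\begin{equation}\label{eq:intR}
\int_T^\infty\mathcal R(t)\,dt\lesssim L^{-3}\log R+\cF(R)+1 .
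\end{equation}
To construct admissible functions, we fix a Schwartz function $\zeta\ge0$ with $\int\zeta=1$ and $\supp\hat\zeta\subset[-1,1]$.

\begin{lemma}\label{lem:I}
The function $\cF$ is bounded, and $\cI(R)=o(\log R)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\eta$ be a translate of $\zeta*\ev{\cdot}^{-1}$ with $\eta'(0)>0$. It is admissible and $\eta(\lambda)\asymp\ev{\lambda}^{-1}$. Hence $h$ is bounded, $h''(0)>0$, and
\[
|h''(\lambda)-h''(0)|\lesssim\min(|\lambda|,1)\lesssim|G(\lambda)| .
\]
Together with \eqref{eq:sigma}, this gives
\[
\re\E\big\langle\sigma w\psi_t,h''(A_L)w\psi_t\big\rangle\ge\sigma_0h''(0)\|w\psi_t\|^2-\rC\|w\psi_t\|\,\|G(A_L)w\psi_t\|-\rC\,\mathcal R(t).
\]
We insert this in Lemma \ref{lem:diff}. The cross term is absorbed by $(L-1)\|G(A_L)w\psi_t\|^2$, at the cost of $\rC L^{-5}\|w\psi_t\|^2$. For all large $L$, integration in time and \eqref{eq:intR} yield
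\begin{equation}\label{eq:I}
\cI(R)\lesssim L^2\big(1+\cF(R)\big)+L^{-1}\log R .
\end{equation}

Let $\delta:=\mu-2a>0$. On the shell $2^{l-1}\le r<2^l$, the weight $w^2$ with parameter $2^l$ is comparable to $r^{-1-a}$. Therefore
\begin{equation}\label{eq:F}
\cF(R)\lesssim\sum_{l\ge1}\min(1,2^{-l}R)^a\,2^{-l\delta}\,\cI(2^l).
\end{equation}
Suppose that $\cF(R)=O(R^\beta)$ with $0<\beta\le a$. By \eqref{eq:I}, with $L$ fixed, $\cI(R)=O(R^\beta)$. Let $\beta':=\max(\beta-\delta/2,0)$. Bounding the minimum in \eqref{eq:F}, raised to the power $a$, by $(2^{-l}R)^{\beta'}$, we get $\cF(R)=O(R^{\beta'})$. Starting from $\beta=a$, finitely many steps show that $\cF$ is bounded. Then \eqref{eq:I} gives $\limsup_{R\to\infty}\cI(R)/\log R\lesssim L^{-1}$ for all large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diss}]
Now take $\eta=\zeta*\ev{\cdot}^{-1/2}$. Since $\eta(\lambda)=\ev{\lambda}^{-1/2}+O(\ev{\lambda}^{-3/2})$, we have
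\[
G(\lambda)^2\ge\lambda-\rC,\qquad h(\lambda)\le\tfrac12\log(1+\lambda^2)+\rC,\qquad|h(\lambda)|\lesssim|\lambda| .
\]
By Lemma \ref{lem:diff} and \eqref{eq:logphi},
\begin{equation}\label{eq:submart}
\frac d{dt}\big\langle h(A_L)-(1-L^{-1})\log\phi\big\rangle_t\ge-\rC L\,\ev{w^2}_t-\rC\,\mathcal R(t).
\end{equation}
We integrate from $T$ to $t_l$, where $t_l\to\infty$ is chosen so that $\ev{r^{-1-\mu}}_{t_l}\to0$. Such a sequence exists by Proposition \ref{prop:energy}.

At time $T$ the expectation in \eqref{eq:submart} is bounded uniformly in $R$ and $L$, because $2^{-1/3}\le\phi\le r^a$ and the solution is regular. For fixed $R$, $\log\phi$ is bounded and tends to $a\log R$ as $r\to\infty$. Hence $\ev{\log\phi}_{t_l}\to a\log R$. Next, $1+A_L^2\le\rC(1+R^{2a}P^2)$ as forms. The logarithm is operator monotone, so
\[
\ev{h(A_L)}_t\le\tfrac12\big\langle\log(1+R^{2a}P^2)\big\rangle_t+\rC .
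\]
The right side converges as $t\to\infty$, because the law of $p$ converges and has bounded second moments. By \eqref{eq:intR} and Lemma \ref{lem:I} we obtain, for fixed $L$ and $R\to\infty$,
\[
(1-L^{-1})\,a\log R\le\frac12\int\log\big(1+R^{2a}|\xi^\cC|^2\big)\,d\pi(\xi)+\rC L^{-3}\log R+o(\log R).
\]
Divide by $a\log R$ and let $R\to\infty$. By dominated convergence,
\[
1-L^{-1}\le\pi(\{\xi^\cC\neq0\})+\rC L^{-3}.
\]
The proposition follows by letting $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diss}]
The set $X\setminus Y$ is the union, over $\cC\ne\emptyset$, of the sets
\[
Y_\cC:=\{y:\ y^b=0\text{ if and only if }b\in\cC\}.
\]
It suffices to show that $\pi(S)=0$ for every compact $S\subset Y_\cC$. Choose $v$ and $f$ as in Lemma \ref{lem:compare}, with $f=1$ on $S$. Let $\varepsilon_T$ be the supremum in that lemma, and let $\pi^T$ be the asymptotic velocity law of $\psi^T$. For every continuous $F:X\to[0,1]$,
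\[
\Big(\int F^2f^2\,d\pi\Big)^{1/2}\le\Big(\int F^2\,d\pi^T\Big)^{1/2}+\varepsilon_T .
\]
Let $F$ decrease to $\one_S$. Proposition \ref{prop:diss} gives $\pi^T(S)=0$, so $\pi(S)\le\varepsilon_T^2$. Finally, let $T\to\infty$.
\end{proof}

\section{Scattering theory for the stochastic Schr\"odinger equation}\label{sec:path}

Let $\Sigma_0$ be the set of paths with $|B_t|=O(t^{1/2+\varepsilon})$ as $t\to\infty$, for every $\varepsilon>0$. It has probability one. In this section and the next, constants may depend on the path in $\Sigma_0$. For functions on $Y$, the symbol $O(t^\beta)$ refers to all derivatives in $y$, locally uniformly on $Y$.

\subsection{The modified free evolution}

We define the stochastic integral in \eqref{eq:phases} for every path by
\begin{equation}\label{eq:parts}
\int_1^tc(sy)\cdot dB_s=c(ty)\cdot B_t-c(y)\cdot B_1-\int_1^t(y\cdot\nabla c)(sy)\cdot B_s\,ds .
\end{equation}
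We also set $\Phi_{-1}:=0$ and $\gamma:=(k_0+2)\kappa-1\in(0,\kappa)$.

\begin{lemma}\label{lem:K}
Let $\psi_t$ be a solution of \eqref{eq:SSE} with values in $\cS$. Then $u_t:=e^{i\Phi(t)}U_0(t)^*\psi_t$ satisfies $i\partial_tu_t=K(t)u_t$ on $Y$, where
\[
K(t):=\frac{p^2}{2t^2}-\frac{\re(\nabla\Phi\cdot p)}{t^2}+\frac{|\nabla\Phi_{k_0}|^2-|\nabla\Phi_{k_0-1}|^2}{2t^2}.
\]
On $\Sigma_0$, we have $\Phi_k=O(t^{1-\kappa})$, and the coefficients of $K(t)$ are $O(t^{-1-\gamma})$. The same holds, uniformly in $t\ge T\ge1$, for the phases $\Phi^T_k$ obtained by starting all integrals in \eqref{eq:phases} at $T$.
\end{lemma}

\begin{proof}
The function $g_t=U_0(t)^*\psi_t$ solves $i\,dg_t=\frac1{2t^2}p^2g_t\,dt+g_t\circ d\Phi_0(t)$. Since $\partial_t(\Phi-\Phi_0)=|\nabla\Phi_{k_0-1}|^2/2t^2$ and $e^{i\Phi}pe^{-i\Phi}=p-\nabla\Phi$, the equation for $u_t$ follows. The computation is valid for every continuous path, because $e^{ic\cdot B_t}\psi_t$ and $\Phi(t,y)-c(ty)\cdot B_t$ are continuously differentiable in $t$.

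We have $\kappa<\nu+\frac12<\mu$. Assumption \ref{A1} and \eqref{eq:parts} therefore give $\Phi_0=O(t^{1-\kappa})$. By induction, $\Phi_k=O(t^{1-\kappa})$ and
\[
\Phi_k-\Phi_{k-1}=O(t^{1-(k+1)\kappa}),\qquad0\le k\le k_0 .
\]
The last term of $K(t)$ is thus $O(t^{-(k_0+2)\kappa})$, and the other coefficients are $O(t^{-1-\kappa})$. The same induction applies to $\Phi_k^T$, since $\Phi^T_0(t)=\Phi_0(t)-\Phi_0(T)$.
\end{proof}

Write $\Phi^T:=\Phi^T_{k_0}$. Testing the equation against $u\in C_c^\infty(Y)$ gives Cook's estimate: for $t'\ge t\ge T$,
\begin{equation}\label{eq:Cook}
\big\|U(t')^*U_0(t')e^{-i\Phi^T(t')}u-U(t)^*U_0(t)e^{-i\Phi^T(t)}u\big\|_\cH\le\rC\,t^{-\gamma}.
\end{equation}
The constant depends on $u$ and on the path, but not on $T$.

\subsection{Proof of Theorem \ref{thm:path}}

The energy bound follows from Proposition \ref{prop:energy} for $t\ge1$. For $t\le1$ it follows from $\D p^2=|\nabla c|^2-2\re(\nabla V\cdot p)$ and Gronwall's lemma.

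By \eqref{eq:Cook} with $T=1$, and since $C_c^\infty(Y)$ is dense in $\cH$, the isometry
\[
W':=\slim_{t\to\infty}\,U(t)^*U_0(t)e^{-i\Phi(t)}
\]
exists for every path in $\Sigma_0$. If $W'$ is onto, the adjoints converge strongly as well, and \eqref{eq:W} holds with $W=(W')^*$. So it remains to prove that $W'$ is onto almost surely.

Let $\psi\in\cS$, $\psi_t=U(t)\psi$ and $\varepsilon>0$. By Theorem \ref{thm:diss} there is $f\in C_c^\infty(Y;[0,1])$ with $\int(1-f)^2d\pi<\varepsilon^2$. Choose $v>0$ such that $\supp f\subset Y_v:=\{y:|y^b|>v\text{ for all }b\}$. We apply Lemma \ref{lem:compare} with $\cC=\emptyset$. For large $T$,
\begin{equation}\label{eq:approx}
\limsup_{t\to\infty}\big\|\psi_t-\one_{Y_v}(x/t)\,\psi_t^T\big\|\le2\varepsilon .
\end{equation}

Let $\tilde\Phi$ and $\tilde K$ be defined like $\Phi$ and $K$, using the coefficients of the truncated system. In the variable $y$ the cutoffs $\theta(|y^b|/v)$ are independent of time. Hence $\tilde\Phi=\Phi$ on $Y_v$. Moreover, the bounds in the proof of Lemma \ref{lem:K} now hold uniformly on all of $X$, for derivatives of the phases of order at least one. It follows that $\tilde K(t)$ and $[p^2,\tilde K(t)]$ have norm $O(t^{-1-\gamma})$ from $H^2$ to $L^2$. For the commutator we use that the second-order part of $\tilde K$ has constant coefficients.

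The function $\tilde u_t:=e^{i\tilde\Phi(t)}U_0(t)^*\psi^T_t$ solves $i\partial_t\tilde u_t=\tilde K(t)\tilde u_t$ on $X$. By Gronwall's lemma it is bounded in $H^2$. Therefore it converges in $\cH$ to some $\tilde u$, for every path in $\Sigma_0$. Consequently
\[
U(t)^*\,\one_{Y_v}(x/t)\,\psi^T_t=U(t)^*U_0(t)e^{-i\Phi(t)}\one_{Y_v}\tilde u_t\longrightarrow W'\one_{Y_v}\tilde u .
\]
By \eqref{eq:approx} and Fatou's lemma, $\E\dist(\psi,\operatorname{Ran}W')^2\le4\varepsilon^2$. Since $\varepsilon$ is arbitrary and the range is closed, $\psi\in\operatorname{Ran}W'$ almost surely. We conclude by letting $\psi$ run through a countable subset of $\cS$ that is dense in $\cH$. \qed

\section{Scattering theory for the Lindblad operator}\label{sec:Lindblad}

We now suppose that Assumption \ref{A3} holds as well. The phases $\Phi_k(t)$ and $\Phi^T_k(t)$ are then $\cG$-invariant, so their exponentials commute with $\cM$. We write $\rho_t:=e^{-it\cL}\rho$ and $W_t:=e^{i\Phi(t)}U_0(t)^*U(t)$. For every bounded $Q$,
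\begin{equation}\label{eq:pairing}
\tr\big(Q\,U_0(t)^*\rho_t\,U_0(t)\big)=\E\tr\big(e^{i\Phi(t)}Qe^{-i\Phi(t)}\,W_t\rho W_t^*\big).
\end{equation}
By Theorem \ref{thm:path} and dominated convergence,
\begin{equation}\label{eq:L1}
W_t\rho W_t^*\longrightarrow W\rho W^*\quad\text{in }L^1(\Sigma;\Jone).
\end{equation}
The dual of this separable Banach space consists of the essentially bounded, weakly measurable random operators. Weak-$*$ limits below refer to this duality.

\subsection{Observables at infinity}

The following lemma says that any sequence of measurements on the particles, made later and later, is asymptotically a measurement of an element of $\cM$.

\begin{lemma}\label{lem:tail}
Let $t_l\to\infty$, and let $(Q_l)$ be a bounded sequence of non-random operators. Suppose that $\hat Q_l:=e^{i\Phi(t_l)}Q_le^{-i\Phi(t_l)}$ converges weak-$*$ to $\hat Q$. Then $\hat Q$ is almost surely equal to a non-random element of $\cM$.
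\end{lemma}

\begin{proof}
For $g\in L^2(\R_+;\R^J)$ with compact support, let $\tau_g$ be the shift $B\mapsto B+\int_0^\cdot g$. It preserves $\Sigma_0$. By the Cameron--Martin theorem, composition with $\tau_g$ is the adjoint of the isometry
\[
\varrho\mapsto(\varrho\circ\tau_{-g})\,\exp\Big(\int g\cdot dB-\tfrac12\|g\|_2^2\Big)
\]
of $L^1(\Sigma;\Jone)$. These isometries converge strongly to the identity as $\|g\|_2\to0$, as one checks on bounded continuous $\varrho$. Hence composition with $\tau_g$ is weak-$*$ continuous, and
\begin{equation}\label{eq:CM}
\hat Q\circ\tau_g\to\hat Q\quad\text{weak-$*$, as }\|g\|_2\to0 .
\end{equation}
We also use the zero-one law: a random variable that is almost surely invariant under each $\tau_g$ is almost surely constant. See \cite[Sections 2.4 and 2.5]{Bo} for both theorems.

\emph{Step 1: the effect of a shift.} Let $\delta_k(t):=\Phi_k(t)\circ\tau_g-\Phi_k(t)$. Then
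\begin{equation}\label{eq:delta}
\delta_0(t,y)=\int_1^tc(sy)\cdot g(s)\,ds,\qquad\delta_{k+1}(t)=\delta_0(t)+\int_1^t\frac{\nabla\delta_k\cdot(2\nabla\Phi_k+\nabla\delta_k)}{2s^2}\,ds .
\end{equation}
By induction, $\delta_k=O(1)$ and the last integrand is $O(s^{-1-\kappa})$. So, on $\Sigma_0$, $\delta_{k_0}(t)$ converges locally uniformly on $Y$ to a real, $\cG$-invariant random function $\delta^g$. Since $Q_l$ is not random,
\[
\hat Q_l\circ\tau_g=e^{i\delta_{k_0}(t_l)}\,\hat Q_l\,e^{-i\delta_{k_0}(t_l)} .
\]
The unitaries on the right converge strongly, almost surely. Pairing with an element of $L^1(\Sigma;\Jone)$ and letting $l\to\infty$, we obtain
\begin{equation}\label{eq:cov}
\hat Q\circ\tau_g=e^{i\delta^g}\,\hat Q\,e^{-i\delta^g}\quad\text{almost surely}.
\end{equation}

\emph{Step 2: small shifts with a finite effect.} Let $y_0,y_1\in Y$ lie on different orbits, and put $\beta(t):=c(ty_1)-c(ty_0)$. By Assumptions \ref{A1} and \ref{A3}, $|\beta(t)|\asymp t^{-\nu}$ for large $t$. For large $S$, set
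\[
I_S:=\int_S^{S^2}|\beta(t)|^2dt,\qquad g_S:=I_S^{-1}\,\one_{[S,S^2]}\,\beta .
\]
Since $\nu\le1/2$, we have $I_S\to\infty$. Hence $\|g_S\|_2^2=1/I_S\to0$.

Take $g=g_S$ in \eqref{eq:delta}. As $c(sy)=O(s^{-\nu})$, we have $\delta_0(t)=O(1)$ uniformly in $t$ and $S$. All $\delta_k(t)$ vanish for $t\le S$. The induction of Step 1 therefore gives
\[
\delta^{g_S}=F_S+O(S^{-\kappa}),\qquad F_S(y):=\int c(sy)\cdot g_S(s)\,ds .
\]
The functions $F_S$ are not random, they are $\cG$-invariant, and $F_S(y_1)-F_S(y_0)=1$. By the Arzel\`a--Ascoli theorem they converge locally uniformly, along a sequence $S\to\infty$, to a continuous invariant function $F$ with $F(y_1)-F(y_0)=1$. Passing to the limit in \eqref{eq:cov} and using \eqref{eq:CM}, we find that $\hat Q=e^{iF}\hat Qe^{-iF}$ almost surely.

\emph{Step 3: conclusion.} The continuous functions $e^{iF}$ obtained in Step 2 separate the orbits in $Y$. By the Lindel\"of property, countably many of them already do so. Since $\cG$ is compact, $Y/\cG$ is a standard Borel space, and a countable separating family generates its Borel $\sigma$-algebra. These unitaries therefore generate $\mathcal Z$, and $\hat Q\in\mathcal Z'=\cM$ almost surely. Since $e^{i\delta^g}\in\mathcal Z$, \eqref{eq:cov} now reads $\hat Q\circ\tau_g=\hat Q$ for all $g$. By the zero-one law, applied to countably many matrix elements, $\hat Q$ is almost surely constant.
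\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Existence.} If $Q\in\cM$, the phases cancel in \eqref{eq:pairing}. By \eqref{eq:L1}, the limit \eqref{eq:Omega} exists uniformly for $\|Q\|\le1$ and equals $\E\tr(QW\rho W^*)$.

\emph{Condition (AC1).} By \eqref{eq:semigroup} and the semigroup property, $\|\rho_t\|_1$ is non-increasing. By \eqref{eq:Omega}, its limit is at least $\|\Omega\rho\|_{\cM_*}$. For the converse, choose $Q_t\in\mathcal B(\cH)$ with $\|Q_t\|\le1$ such that the left side of \eqref{eq:pairing} equals $\|\rho_t\|_1$. Along some sequence $t_l\to\infty$, the operators $e^{i\Phi(t_l)}Q_{t_l}e^{-i\Phi(t_l)}$ converge weak-$*$. By Lemma \ref{lem:tail} the limit is a non-random $\hat Q\in\cM$, and $\|\hat Q\|\le1$. By \eqref{eq:pairing} and \eqref{eq:L1},
\[
\lim_{t\to\infty}\|\rho_t\|_1=\E\tr(\hat QW\rho W^*)=(\Omega\rho)(\hat Q)\le\|\Omega\rho\|_{\cM_*}.
\]

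\emph{Decay in operator norm.} We repeat this argument along an arbitrary sequence of times tending to infinity. Now we take $Q_t$ of rank one and norm one, such that the left side of \eqref{eq:pairing} is the operator norm of $\rho_t$. The limit $\hat Q\in\cM$ is a weak limit of the operators $\E\hat Q_l$, whose trace norms are at most one. Hence $\hat Q$ is compact. But $\cM$ contains no non-zero compact operator, because its elements commute with the spectral projections of $|y|$, which has no eigenvectors. So $\hat Q=0$, and $\rho_t\to0$ in operator norm along a subsequence. This proves the claim.

\emph{Invariance.} Let $s\in\R$ and $\lambda=1+s/t$. A direct computation gives
\[
\big(U_0(t+s)^*U_0(t)u\big)(y)=\lambda^{n/2}e^{is\lambda|y|^2/2}\,u(\lambda y).
\]
Thus $U_0(t+s)^*U(t)=e^{i\vartheta_t}D_\lambda W_t$, where $\vartheta_t$ is real and $\cG$-invariant and $D_\lambda$ is the unitary dilation. As $t\to\infty$, $D_\lambda\to1$ strongly. Hence, for $Q\in\cM$,
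\begin{equation}\label{eq:shift}
\lim_{t\to\infty}\tr\big(Q\,U_0(t+s)^*\rho_t\,U_0(t+s)\big)=(\Omega\rho)(Q).
\end{equation}
For negative $s$ this is the identity $\Omega\,e^{-i|s|\cL}=\Omega$.

\emph{Condition (AC2).} Let $u\in C_c^\infty(Y)$ be a unit vector, and let $\rho^T$ be the projection onto $U_0(T)u$. Since $\Phi^T(T)=0$, \eqref{eq:Cook} and dominated convergence give
\begin{equation}\label{eq:prepare}
\varepsilon_T:=\E\sup_{t\ge T}\big\|U(t)U(T)^*U_0(T)u-U_0(t)e^{-i\Phi^T(t)}u\big\|_\cH\longrightarrow0,\qquad T\to\infty .
\end{equation}
The operator $U(t)U(T)^*$ has the same law as $U(t-T)$. Therefore, for $Q\in\cM$,
\[
\big|\tr\big(Q\,U_0(t)^*(e^{-i(t-T)\cL}\rho^T)\,U_0(t)\big)-\langle u,Qu\rangle\big|\le2\varepsilon_T\|Q\| .
\]
By \eqref{eq:shift}, $\Omega\rho^T$ converges in norm to the vector state of $u$. Convex combinations of such states are dense in the normal states of $\cM$. \qed

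\begin{proof}[Proof of Corollary \ref{cor:classical}]
With $\pi_\rho=\Omega\rho$, only the statement on conserved observables needs proof. The operator $\E[W^*FW]=\Omega^*F$ is conserved because $\Omega\,e^{-it\cL}=\Omega$. Conversely, suppose that $\tr(Q\rho_t)=\tr(Q\rho)$ for all $t$ and $\rho$. By (AC1), $|\tr(Q\rho)|\le\|Q\|\,\|\Omega\rho\|_{L^1}$. So $\Omega\rho\mapsto\tr(Q\rho)$ extends to a bounded functional on $L^1(X)$. It is given by some $F\in L^\infty(X)$, and $Q=\Omega^*F$.
\end{proof}

\section{Concrete examples}\label{sec:examples}

\subsection{Particles and a target}

Consider $N\ge1$ particles in $\R^d$, $d\ge1$, with arbitrary masses, and a target at $x_0=0$. Let the pair potentials $V_{ij}$, $0\le i<j\le N$, satisfy the bounds of Assumption \ref{A1} for some $\mu>0$. Fix non-zero real constants $\lambda_{ij}$ and an exponent $\nu$ with
\[
\nu\in\big(-\tfrac12,\tfrac12\big]\setminus\{0\},\qquad\nu<\tfrac14(3\mu-2).
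\]
For smoothed Coulomb potentials, of either sign, the last condition is $\nu<1/4$.

\begin{proposition}\label{prop:examples}
$\quad$
\begin{enumerate}
\item Let the jump operators be the components of
\begin{equation}\label{eq:vector}
\lambda_{ij}\,(x_i-x_j)\,\ev{x_i-x_j}^{-1-\nu},\qquad0\le i<j\le N .
\end{equation}
Then Theorem \ref{thm:path} and Corollary \ref{cor:classical} apply.
\item Let the jump operators be $\lambda_{ij}\ev{x_i-x_j}^{-\nu}$, $0\le i<j\le N$. Then Theorem \ref{thm:path} applies. If the potentials are radial, Theorem \ref{thm:main} applies with $\cG=O(d)$, acting simultaneously on all particles.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $c_b$ is real analytic and not constant, so $\nabla c_b\ne0$ almost everywhere. Moreover, $|c_b(z)|\asymp|z|^{-\nu}$ and $z\cdot\nabla c_b=-\nu c_b+o(|z|^{-\nu})$ at infinity. This gives Assumption \ref{A2}. In case (1), the limit of $t^\nu c(ty)$ contains the vectors $\lambda_{0j}y_j|y_j|^{-1-\nu}$, up to sign. They determine $y$, since $\nu\ne0$. In case (2), the limit determines all $|y_j|$ and $|y_i-y_j|$. Hence it determines the Gram matrix of $(y_1,\dots,y_N)$, and therefore the orbit of $y$.
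\end{proof}

For $N=1$, \eqref{eq:vector} is the model of position decoherence in \cite[Section 4]{FFFS}, with the rapidly decreasing form factor replaced by a power. In case (2), the speeds of the particles and the angles between their velocities become classical. For $d\ge2$, coherence between different orientations of the whole configuration survives.

\subsection{The endpoints of the range of $\nu$}

\begin{proposition}\label{prop:sharp}
Let $V=0$, and let the jump operators be given by \eqref{eq:vector}.
\begin{enumerate}
\item Let $\nu>1/2$ and $\varepsilon>0$. There are density matrices $\rho$ and $\rho'$ such that, for all $t\ge0$, the position densities of $\rho_t$ and $\rho_t'$ differ by at most $\varepsilon$ in $L^1$, while $\|\rho_t-\rho'_t\|_1\ge2-\varepsilon$.
\item Let $\nu=-1/2$. Then $\E\|p\,U(t)\psi\|_\cH^2\to\infty$ for every non-zero $\psi\in\cS$.
\end{enumerate}
\end{proposition}

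\begin{proof}
(1) By \eqref{eq:parts}, $\Phi_0^T(t)=O(T^{-\delta})$ for some $\delta>0$, uniformly in $t\ge T$. The estimates \eqref{eq:Cook} and \eqref{eq:prepare} use only upper bounds on the phases, so they hold with $k_0=0$. Moreover, the factor $e^{-i\Phi^T(t)}$ can now be dropped from \eqref{eq:prepare}. Take orthonormal $u,u'\in C_c^\infty(Y)$ with $|u|=|u'|$. For large $T$, the projections onto $U_0(T)u$ and $U_0(T)u'$ have the required properties.

(2) Normalize $\psi$. Here $|\nabla c|^2\gtrsim\ev{x}^{-1}$ and $\D p^2=|\nabla c|^2$, so $\ev{p^2}_t$ is increasing. If it were bounded, the expectation of $\ev{x}$ would be $O(t)$. Jensen's inequality would then give $\frac d{dt}\ev{p^2}_t\gtrsim1/t$ for $t\ge1$, a contradiction.
\end{proof}

\appendix

\section{The stochastic dynamics}\label{app:dyn}

Let $V$ and $c$ be the coefficients of the original system or of a truncated one, and let $T$ be the initial time. Define $\Theta(t,x):=\int_T^tc(s,x)\cdot dB_s$ by integration by parts. The substitution $\psi_t=e^{-i\Theta(t)}\chi_t$ turns \eqref{eq:SSE} into
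\[
i\partial_t\chi_t=H_\Theta(t)\chi_t,\qquad H_\Theta(t):=\tfrac12\big(p-\nabla\Theta(t)\big)^2+V .
\]
This defines the solution for every continuous path. Indeed, $\nabla\Theta$ and $V$ are continuous in $t$, with values in the functions that are bounded together with all their derivatives. With $\Lambda=1+p^2+|x|^2$, the operators $[\Lambda^k,H_\Theta(t)]\Lambda^{-k}$ are therefore bounded and continuous in $t$. By Kato's theorem on evolution equations \cite{Ka}, $H_\Theta$ has a unique unitary propagator, which preserves $\cS$.

Let $\beta:=1+\sup|B_t|$, the supremum being taken over a compact time interval, and let $Q$ be a monomial of degree $k$ in $x$ and $p$. The commutator $[H_\Theta,Q]$ consists of terms of degree $k$ with coefficients $O(\beta)$, and of terms of lower degree with coefficients $O(\beta^2)$. By Gronwall's lemma and induction on $k$, each Schwartz seminorm of $\psi_t$ is bounded on that interval by $\rC e^{\rC\beta}$ times a seminorm of $\psi_T$. For regular solutions, these seminorms therefore have moments of all orders.

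It\^o's formula gives
\[
d\psi_t=-\Big(iH+\frac12\sum_jC_j^2\Big)\psi_t\,dt-i\sum_jC_j\psi_t\,dB_t^j .
\]
Let $\psi'_t$ be a regular solution of a second system, with coefficients $H'$ and $C_j'$, driven by the same Brownian motion. Let $Q$ be a $C^1$ family of continuous sesquilinear forms on $\cS$. By the moment bounds, the stochastic integrals in $d\langle\psi'_t,Q\psi_t\rangle$ have mean zero. Hence
\begin{equation}\label{eq:mixed}
\frac d{dt}\E\langle\psi'_t,Q\psi_t\rangle=\E\Big\langle\psi'_t,\Big(\partial_tQ+i(H'Q-QH)+\sum_j\big(C_j'QC_j-\tfrac12C_j'^2Q-\tfrac12QC_j^2\big)\Big)\psi_t\Big\rangle .
\end{equation}
This contains \eqref{eq:Dynkin}, which is the weak form of the master equation. The maps \eqref{eq:semigroup} are completely positive, trace preserving and strongly continuous. They form a semigroup because $U(t+s)U(s)^*$ is independent of $U(s)$ and has the law of $U(t)$.

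\section{Proof of Lemma \ref{lem:Y}}\label{app:Y}

We follow the construction of \cite{Ya93}. Orthogonal complements are taken in $X'$. Let $\mathcal A$ consist of $X'$ and of all non-zero intersections of the spaces $(X^b)^\perp$, $b\in\cC$. For $F\in\mathcal A$, let $x_F$ be the projection of $x$ onto $F$. Fix a small $\delta>0$. Let $s_0$ and $s_F$, $F\in\mathcal A$, be independent random variables with smooth densities, supported in $[1,2]$ and in $[1+\delta^{\dim F},1+2\delta^{\dim F}]$, respectively. Define $r(x)$ as the expectation of
\[
\max\Big(s_0,\ \max_{F\in\mathcal A}s_F|x_F|\Big).
\]

This function is convex and satisfies (1). It is constant for $|x|\le1/2$ and homogeneous of degree one for $|x|\ge2$. Near a point $x\ne0$, the spaces with $x_F=0$ do not contribute to the maximum. Taking the remaining products $s_F|x_F|$ as integration variables shows that $r$ is smooth. For $|x|>2$ we have $|\nabla r|\le1+2\delta$ and $\nabla r\cdot x/|x|=r/|x|\ge1$. This gives (2) for small $\delta$.

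To prove (3), let $|x^b|^2<\delta^{\dim X'}|x|^2$, and suppose that $F$ maximizes $s_F|x_F|$. We claim that $F\subset(X^b)^\perp$. Since $s_F|x_F|\ge|x|$, we have $\dist(x,F)^2\le4\delta^{\dim F}|x|^2$. If the claim fails, then $F':=F\cap(X^b)^\perp$ has smaller dimension than $F$, and
\[
\dist(x,F')^2\lesssim\dist(x,F)^2+|x^b|^2\lesssim\delta^{\dim F}|x|^2,
\]
with constants independent of $\delta$. For small $\delta$ it follows that $F'\ne\{0\}$ and
\[
s_{F'}|x_{F'}|\ge\big(1+\delta^{\dim F-1}\big)\big(1-\rC\delta^{\dim F}\big)|x|>s_F|x| .
\]
This contradicts the choice of $F$. Thus, on the open cone $|x^b|^2<\delta^{\dim X'}|x|^2$, the maximum involves only spaces orthogonal to $X^b$, and $(\nabla r)^b=0$ there. Since $r$ is constant for $|x|\le1/2$, (3) follows. \qed

\end{document}
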